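\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Repeated Cheap Talk and the Limits of Full Revelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender knows a fixed state in $[0,1]$ and advises a receiver who acts in each of finitely many periods. Losses are quadratic, the sender has bias $b$, and neither party can commit. Golosov, Skreta, Tsyvinski, and Wilson (2014) showed that a uniformly distributed state can be fully revealed when $b<1/61$, for suitable horizons and discount factors. We find how much bias is compatible with full revelation. For every discount factor, there are a full-support prior and a horizon that admit a fully revealing equilibrium if and only if $b<3/10$. For the uniform prior, every long enough game has a fully revealing equilibrium when $b\le 1/4$, whatever the discount factor, and when $b<0.27$ if the players are patient. So repetition can reveal the state exactly even when one-shot cheap talk is useless.
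\end{abstract}

\newpage

\section{Introduction}

People often consult the same biased expert many times about a fact that does not change. Here is a typical case.

Maya is an engineer who knows how much annual maintenance a plant requires. Every year until the plant closes, she advises a director who sets the maintenance budget. Maya always wants a somewhat larger budget than the director would choose if he knew the facts. The director cannot promise to ignore what he hears, so once Maya tells him the true figure, he will fund exactly that figure in all remaining years. He would like to know whether he can ever expect to learn it.

If there were only one budget to set, the answer would be no. \citet{cs} show that any constant bias forces communication to be coarse. With quadratic losses and a uniform state on $[0,1]$, advice has no effect at all once the bias reaches $1/4$. Repetition might seem to make matters worse, since information given today is used against the sender tomorrow. But \citet{gstw} discovered that full revelation is possible in the finitely repeated game. In their equilibrium, distant types pool at first and separate later, and the receiver follows the sender's early recommendations because she would otherwise stop talking. For the uniform prior, their construction covers biases below $1/61$, with a suitably chosen horizon and an open set of discount factors.

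This leaves open whether full revelation needs nearly aligned interests. An elementary argument rules it out when the bias exceeds $1/2$. We are not aware of earlier work that locates the boundary between these two numbers.

We show that the boundary is $3/10$. If $b\ge3/10$, no equilibrium is fully revealing, for any full-support prior, any horizon, and any discount factor. If $b<3/10$, then for every discount factor there is a prior with a positive density under which all long enough games have a fully revealing equilibrium. The obstacle comes from types in the middle of the state space. Such a type has to identify herself while a lower type and a higher type are still pooled, and both of them must be kept from copying her. For the most difficult middle type, this can be done exactly when $b<3/10$.

We then turn to the uniform prior, the leading example in this literature. Full revelation is possible for all $b\le1/4$ at every discount factor, and for all $b<0.27$ when the discount factor is at least $0.99$. So whenever one-shot cheap talk can influence the receiver at all, repeated cheap talk can tell him everything. It can also do so for some biases at which one-shot cheap talk is useless. We do not determine the exact threshold for this particular prior: for patient players, the range $0.27\le b<0.3$ remains open.

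The construction rests on one device. A small mass of very low and very high types can be attached to a group of moderate types and released near the end of the game. The receiver values learning about these extreme types, so he is willing to distort his earlier actions to keep the conversation going. The distortions work like transfers, and they give every type the incentive to join the right group.

Section~\ref{sec:model} sets up the game. Section~\ref{sec:neg} gives the impossibility result, and Section~\ref{sec:pos} constructs fully revealing equilibria. Section~\ref{sec:lit} reviews related work and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Timing and Payoffs}

We use the quadratic model of \citet{gstw}. A state $\theta\in[0,1]$ is drawn once from a prior $F$. The sender (she) observes $\theta$, which we also call her type. The receiver (he) does not.

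There are $T$ periods. It is convenient to count them backwards, so play starts at date $T$ and ends at date $1$. At each date $n$, the sender sends a costless message from $[0,1]$, and then the receiver takes an action $a_n\in\mathbb R$. Messages and actions are public. Payoffs are not observed until the game ends.

The players share a discount factor $\delta\in(0,1]$. We normalize the weight of the last period to one, so date $n$ has weight $w_n=\delta^{1-n}$. Write $W_n=w_1+\dots+w_n$. The receiver and the sender minimize the expectations of
\[
\sum_{n=1}^T w_n(a_n-\theta)^2\qquad\text{and}\qquad\sum_{n=1}^T w_n(a_n-\theta-b)^2
\]
respectively, where $b>0$ is the sender's bias. There is no mediator, no money, and no public randomization device.

\subsection{Equilibrium and Full Revelation}

Both players may randomize, and strategies are Borel measurable.

\begin{defn}
An \emph{equilibrium} is a perfect Bayesian equilibrium. After every history, every type in $[0,1]$ minimizes her expected continuation loss, and the receiver minimizes his given his belief. Beliefs are conditional distributions of the state given the public history wherever Bayes' rule applies, and the receiver's own actions do not change them. An equilibrium is \emph{fully revealing} if $a_1=\theta$ with probability one.
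\end{defn}

From any history there is a \emph{babbling} continuation, where all types send the same message and the receiver always plays the mean of his current belief. If the receiver is certain of the state, he matches it from then on. So two types $l<h$ are willing to reveal themselves at the same time if and only if $h-l\ge2b$.

\subsubsection{A Three-State Example}

Types that are closer than $2b$ can still be told apart if they reveal themselves at different times. Let $T=2$, $\delta=1$, and $b=0.28$, and let the states $0$, $\frac12$, and $1$ be equally likely. Type $\frac12$ reveals herself at once and gets the action $\frac12$ twice. Types $0$ and $1$ pool and ask for the action $\frac14$. They separate in the last period if the receiver complies, and they babble otherwise.

Complying costs the receiver $\frac1{16}$ and saves him $\frac14$. Type $0$ loses $0.0793$, against $0.0968$ from copying the middle type. For type $1$ the two numbers are $1.1393$ and $1.2168$. The middle type loses $0.1568$, against at least $0.3293$ from joining the others. So this is a fully revealing equilibrium. The receiver's distortion matters, because type $0$ would deviate if the pooled types got the action $\frac12$.

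\section{Large Biases and the Failure of Full Revelation}\label{sec:neg}

Our first result applies to all equilibria, however they pool types and however the players randomize.

\begin{prop}\label{prop:neg}
Suppose $b\ge3/10$ and the prior has support $[0,1]$. For any $T$ and $\delta$, there is no fully revealing equilibrium.
\end{prop}

To see where the number comes from, note that the last two types to separate along any path are at least $2b$ apart. When $b>1/4$, a type $\theta_0$ between $1-2b$ and $2b$ has no such partner. She must leave the pool earlier, while a lower type and a higher type stay behind.

Take the most favorable case, where the types who stay are $0$ and $1$. Let $c=\theta_0-b$, and average their losses with weights $1-c$ and $c$. In a period where they get a common action $a$, this average is $(a-\theta_0)^2+c(1-c)$. After they separate, it is $b^2$. By copying $\theta_0$, they could hold it to $c(1-c)$ in every period. So they are both willing to stay only if
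\begin{equation}\label{eq:key}
b^2\le(\theta_0-b)(1-\theta_0+b).
\end{equation}
As $\theta_0$ falls to $1-2b$, this becomes $b^2\le3b(1-3b)$, or $b\le3/10$.

In a general equilibrium many types may stay behind, and they may regroup at random. The proof handles this by applying the average to the two remaining types nearest to $c$, one on each side. Concavity of the sender's value then carries the bound backwards through the game. The proof also excludes the boundary case $b=3/10$.

\section{Moderate Biases and Fully Revealing Equilibria}\label{sec:pos}

Condition \eqref{eq:key} concerns only three types. With a continuum of states, each type must also be deterred from copying her immediate neighbors, and the receiver must be willing to comply after every history. We now show that, for a suitable prior, these requirements do not lower the threshold.

\subsection{The Threshold Is Exact}

\begin{prop}\label{prop:pos}
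Suppose $b<3/10$ and $\delta\in(0,1]$. There is a prior on $[0,1]$, with a density bounded above and bounded away from zero, for which a fully revealing equilibrium exists for all large enough $T$.
\end{prop}

The prior depends on $b$ and $\delta$. Propositions~\ref{prop:neg} and~\ref{prop:pos} together give our main characterization.

\begin{cor}
Fix any $\delta\in(0,1]$. A fully revealing equilibrium exists for some full-support prior and some horizon if and only if $b<3/10$.
\end{cor}

The threshold does not depend on patience. Impatience limits how far the receiver will distort a single action in return for later information, but the construction can replace one large distortion with many small ones.

\subsection{The Uniform Prior}

\begin{prop}\label{prop:unif}
Let the prior be uniform on $[0,1]$. A fully revealing equilibrium exists for all large enough $T$ in each of the following cases.
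\begin{enumerate}
\item $b\le1/4$ and $\delta\in(0,1]$.
\item $b<0.27$ and $\delta\in[0.99,1]$.
\end{enumerate}
\end{prop}

\citet{cs} show that with the uniform prior and $T=1$, the receiver's action can depend on the state in equilibrium if and only if $b<1/4$. This yields the following contrast.

\begin{cor}
Let the prior be uniform, $1/4\le b<0.27$, and $\delta\ge0.99$. In every equilibrium of the one-shot game the receiver plays the prior mean. Yet every long enough repetition of this game has a fully revealing equilibrium.
\end{cor}

\subsection{How the Equilibria Work}

The sender's first message names a finite \emph{pool} of types to which she belongs. All pools have the same mean. Most of them are built around either a pair of types more than $2b$ apart or a single middle type. The construction has three steps.

First, we deal with the pairs. A type who joins a neighboring pair changes both the action she gets after separation and the expected time at which separation occurs. We choose the separation times to solve a differential equation. All incentive constraints then hold, provided each pool can be given a suitable transfer that is affine in the type.

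Second, we deal with the middle types. We \emph{wrap} each of them with two extreme types $l$ and $1-l$, who stay pooled after she leaves, as in the three-state example. Wrapping moves the mean of the pool toward the common target. One layer of extreme types is enough for Proposition~\ref{prop:unif}, while Proposition~\ref{prop:pos} uses many thin layers.

Third, we pay the transfers. With quadratic losses, changing the mean and the dispersion of a pool's early actions changes the sender's payoff by an affine function of her type. The receiver dislikes these distortions, so we wrap every pool once more with types from the very ends of the state space. These types separate long before the others do. What the receiver learns from them is therefore worth far more than the cost of the transfers, even though their mass is small.

These equilibria are designed to reveal the state, and they need not give high payoffs. In a long game the receiver plays the prior mean in all but a bounded number of final periods.

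\section{Related Literature}\label{sec:lit}

\subsection{Repeated Advice about a Fixed State}

The closest work is \citet{gstw}. We use their model and two of their ideas: grouping types who are far enough apart to separate later, and disciplining the receiver with the threat of babbling. They also show that full revelation is impossible if communication must take the form of monotone partitions. Relative to their paper, we give an impossibility result for all equilibria and show that it is tight. For the uniform prior, we raise the admissible bias from $1/61$ to $1/4$ at every discount factor, and to $0.27$ for patient players. Our equilibria use long horizons and randomization by both players.

\citet{ms} study repeated delegation with a persistent type and no commitment, and they relate it to an infinite-horizon version of the same cheap-talk game. They focus on monotone equilibria, in which a large interval of high types remains pooled.

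\subsection{Long Conversations and Mediation}

A second literature allows rich communication before a single decision \citep{ah03}. In the uniform-quadratic case, \citet{km} construct informative equilibria for biases up to $1/\sqrt8$, in which low and high types first pool against the middle and may separate later. \citet{cghp} study longer conversations for such biases. Our wrapping step has the same non-monotone shape. \citet{ghps} characterize optimal mediation, and like them we summarize a type's outcome by the first two moments of the action. The backward induction behind Proposition~\ref{prop:neg} is in the spirit of the bi-convexity arguments of \citet{hart} and \citet{ah86}, though it does not use their theorems.

\subsection{Other Routes to Informative Communication}

Full revelation can also come from consulting several senders \citep{bat}, from letting the sender burn money \citep{asb}, or from letting the receiver control what the sender learns \citep{iv}. When the state changes over time, reports can be checked against their long-run frequencies \citep{rsv,masm}. None of these instruments is available here. Our receiver pays in advance for information that he expects to get later, as in \citet{hs}, but he pays with distorted decisions and the information is unverifiable.

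\section{Conclusion}\label{sec:concl}

Repeated advice about a fixed state can be fully revealing under a substantial conflict of interest. With quadratic losses, the limit is a bias of three tenths of the range of the state, at every discount factor. It is set by the need to let a middle type identify herself while two extreme types are still pooled. For the uniform prior and patient players, full revelation survives past the point where one-shot communication breaks down. The exact threshold for that prior, and the shortest horizon needed at a given bias, remain to be found.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs of the Main Results}

We prove Proposition~\ref{prop:neg} first. We then state four lemmas and use them to prove Propositions~\ref{prop:pos} and~\ref{prop:unif}. The lemmas are proved in Appendix~\ref{sec:aux}.

\subsection{Proof of Proposition \ref{prop:neg}}

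Suppose there is a fully revealing equilibrium. Let $H$ be a public history at date $n$, either before or after that date's message. A \emph{successor} of $H$ extends it by the next move. Let $S(H)$ be the support of the receiver's belief, and call $H$ \emph{resolved} if $S(H)$ is a single point.

For $x\in\mathbb R$, let $\ell_H(x\mid\theta)$ be the expectation of $\sum_{j\le n}w_j(a_j-x-b)^2$ when the sender follows type $\theta$'s strategy from $H$. Type $x$'s equilibrium loss is
\[
L_H(x)=\ell_H(x\mid x)=\min_{\theta\in[0,1]}\ell_H(x\mid\theta).
\]
The following facts hold for almost every $H$ and almost every successor $H'$ under the equilibrium distribution.

\begin{enumerate}
\item[(F1)] \emph{$L_H(x)-W_nx^2$ is finite, concave, and continuous on $[0,1]$.} Each function $\ell_H(x\mid\theta)-W_nx^2$ is affine in $x$ or identically infinite. Some are finite, because the receiver's expected loss is finite. Their lower envelope is concave and upper semicontinuous, hence continuous on the interval.

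\item[(F2)] \emph{If $H'$ follows an action, then $S(H')=S(H)$. If $H'$ follows a message, then $S(H')\subseteq S(H)$ and $L_H\le L_{H'}$, with equality on $S(H')$.} Every type can send the message, and it is optimal for almost every type under the belief at $H'$. Continuity extends the equality to the support.

\item[(F3)] \emph{If $H$ follows a message and $S(H)=\{\theta_0\}$, then $L_H(x)\le W_n(\theta_0-x-b)^2$ for all $x\in[0,1]$, with equality at $\theta_0$.} The receiver can secure zero loss, so type $\theta_0$'s strategy leads to the action $\theta_0$ at all remaining dates.

\item[(F4)] \emph{For almost every $\theta$ under the belief at $H$, type $\theta$'s strategy leads to $a_1=\theta$ almost surely. Histories that follow the message at date $1$ are resolved.} Both statements come from full revelation.
\end{enumerate}

Deleting null sets, working backwards from the end of the game, we may restrict attention to histories and successors for which these facts hold.

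\begin{proof}
\emph{Step 1: Unresolved histories have wide supports.} Call an unresolved history \emph{terminal} if the sender is about to move and almost every successor is resolved. At a terminal history $H$, the types revealed by its successors are dense in $S(H)$. By (F1)--(F3), for all $x,\theta_0\in S(H)$,
\[
W_nb^2=L_H(x)\le W_n(\theta_0-x-b)^2.
\]
So distinct points of $S(H)$ are at least $2b\ge0.6$ apart, and $S(H)$ has exactly two points. By (F2) and (F4), every unresolved history is terminal or leads to a terminal one. Hence the support at any unresolved history contains a point of $[0,0.4]$ and a point of $[0.6,1]$.

\emph{Step 2: A lower bound on losses.} Put
\[
\epsilon=\frac1{4W_T},\qquad c=0.4-b-\frac\epsilon2.
\]
Let $\mathcal H$ be the set of unresolved histories whose support does not meet $(c,0.4]$. An unresolved successor of a history in $\mathcal H$ is again in $\mathcal H$. For $H\in\mathcal H$, Step 1 lets us define
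\[
l_H=\max\big(S(H)\cap[0,c]\big),\qquad h_H=\min\big(S(H)\cap[0.4,1]\big).
\]
In particular, if $\mathcal H$ is not empty then $0\le c\le0.1-\epsilon/2$, so
\[
b^2-c(1-c)\ge0.09-(0.1-\epsilon/2)(0.9+\epsilon/2)\ge0.4\epsilon.
\]
Let $R_H(x)=L_H(x)-W_n(x-c)^2$, which is concave by (F1). Let $\Phi(H)$ be the height at $c$ of the chord of $R_H$ between $l_H$ and $h_H$. We claim that
\begin{equation}\label{eq:chord}
\Phi(H)\ge0.4\epsilon\qquad\text{for all }H\in\mathcal H.
\end{equation}
We argue by induction on the number of remaining moves. There are three cases.

If $H$ is terminal, then $L_H=W_nb^2$ at $l_H$ and $h_H$. So
\[
\Phi(H)=W_n\big[b^2-(c-l_H)(h_H-c)\big]\ge W_n\big[b^2-c(1-c)\big]\ge0.4\epsilon.
\]

If the sender moves at $H$ and $H$ is not terminal, pick an unresolved successor $H'$. Then $l_{H'}\le l_H\le c<h_H\le h_{H'}$, and $R_H=R_{H'}$ at $l_{H'}$ and $h_{H'}$ by (F2). Since $R_H$ is concave, its chord over the inner interval lies above its chord over the outer interval at $c$. So $\Phi(H)\ge\Phi(H')$.

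If the receiver moves at $H$, then every successor has the same support, and
\[
R_H(x)=\mathbb E\Big[w_n\big((a_n-x-b)^2-(x-c)^2\big)+R_{H'}(x)\Big].
\]
The first term inside the expectation is affine in $x$ and is non-negative at $x=c$. So $\Phi(H)\ge\mathbb E[\Phi(H')]$. This proves \eqref{eq:chord}.

\emph{Step 3: A middle type cannot be revealed.} The interval $(0.4,0.4+\epsilon/2)$ has positive prior probability. So there are a type $\theta_0$ in this interval and an unresolved history $H$, at some date $n$, where a message leads to the support $\{\theta_0\}$. Note that $0<\theta_0-b-c<\epsilon$. By (F2) and (F3),
\begin{equation}\label{eq:copy}
L_H(x)\le W_n(\theta_0-x-b)^2\ \text{ for all }x\in[0,1],\qquad L_H(\theta_0)=W_nb^2.
\end{equation}

We show that $H\in\mathcal H$. Consider a type $\theta\in(c,\theta_0)$ whose strategy from $H$ leads to $a_1=\theta$ almost surely. If $\theta<\theta_0-b$, her loss in the last period alone and \eqref{eq:copy} give
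\[
0.09\le b^2\le L_H(\theta)\le W_T\epsilon^2\le\tfrac1{16},
\]
which is false. If $\theta_0-b\le\theta<\theta_0$, consider the affine function
\[
x\mapsto\ell_H(x\mid\theta)-W_n(\theta_0-x-b)^2.
\]
By \eqref{eq:copy}, it is non-positive at $\theta$ and non-negative at $\theta_0$. So it is non-positive at $\theta_0-b$. This says that type $\theta$'s strategy leads to the action $\theta_0$ at all remaining dates, contradicting $a_1=\theta$. By (F4), the open interval $(c,\theta_0)$ therefore has probability zero at $H$, and $H\in\mathcal H$.

Finally, \eqref{eq:copy} bounds $R_H$ above by the affine function $W_n[(\theta_0-x-b)^2-(x-c)^2]$. Evaluating this function at $c$,
\[
\Phi(H)\le W_n(\theta_0-b-c)^2\le W_T\epsilon^2=\epsilon/4.
\]
This contradicts \eqref{eq:chord}.
\end{proof}

\subsection{Pools, Scripts, and Systems}

Since $W_{n+1}=1+W_n/\delta$, we have $W_n\to\infty$ and $W_n/W_{n+1}\to\delta$. Define
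\[
\varphi(a)=(a,a^2),\qquad\psi(t)=\big(1,\,2(t+b)\big),\qquad u_\theta(y_1,y_2)=2(\theta+b)y_1-y_2.
\]
The \emph{outcome} of a sender strategy is the vector $\mathbb E\sum_jw_j\varphi(a_j)$. Up to a constant, type $\theta$'s payoff is $u_\theta$ of the outcome. Note that $u_\theta(\psi(t))=2(\theta-t)$.

A \emph{menu} is a bounded Borel function $X$ from an interval of types to $\mathbb R^2$ such that, whenever $\theta'<\theta$, the vector $X(\theta)-X(\theta')$ is a non-negative combination of $\psi(\theta')$ and $\psi(\theta)$. A menu is incentive compatible:
\begin{equation}\label{eq:ic}
u_\theta(X(\theta))\ge u_\theta(X(\theta'))\qquad\text{for all }\theta,\theta'.
\end{equation}
Because $\psi$ is affine, the cone spanned by $\psi(\theta')$ and $\psi(\theta)$ contains $\psi(t)$ for all $t\in[\theta',\theta]$. So a continuously differentiable function whose derivative at each $t$ is a non-negative multiple of $\psi(t)$ is a menu. Likewise, menus on two intervals that meet at $t$ join into a menu if the jump at $t$ is a non-negative multiple of $\psi(t)$.

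A \emph{pool} is a distribution $\pi$ on $[0,1]$ with finite support, and its \emph{members} are the points of the support. A \emph{script} of length $n$ for $\pi$ is a fully revealing equilibrium of the $n$-period game with prior $\pi$ in which, at the start, every type in $[0,1]$ finds it optimal to copy some member. Write $o(\theta)$ for the outcome of member $\theta$. The script's \emph{surplus} is $W_n\Var(\pi)$ minus the receiver's expected loss. It is non-negative, since he can always play the mean. A singleton pool $\{\theta\}$ has a script of every length, where the receiver ignores messages and plays $\theta$.

\begin{lem}\label{lem:ops}
Scripts can be built in the following ways.
\begin{enumerate}
\item[(a)] \emph{Delay.} Let $\pi$ have mean $\mu$ and a script of length $n$. If $\sum_{j=n+1}^Nw_j(a_j-\mu)^2$ is at most the surplus, then $\pi$ has a script of length $N$ in which $\sum_{j=n+1}^Nw_j\varphi(a_j)$ is added to every outcome.
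\item[(b)] \emph{Fork.} Let two pools with disjoint supports have scripts of length $n$, and suppose no member of either pool prefers the outcome of a member of the other. Then any mixture of the two has a script of length $n$ with the same outcomes. Its surplus is at least the corresponding mixture of the two surpluses.
\item[(c)] \emph{Random separation.} Let $\pi$ have two members with $h-l\ge2b$, and let $W_k\le\omega<W_{k+1}$ for some $k\ge1$. Then $\pi$ has a script of length $k+2$, with actions in $[0,2]$, such that $o(h)-o(l)=\omega(\varphi(h)-\varphi(l))$.
\end{enumerate}
\end{lem}

In particular, any script can be lengthened by having the receiver play the mean of the pool. We call this \emph{waiting}.

A family of pools $(\pi_i)$ \emph{covers} an interval if the union of their supports is that interval. All families below are indexed by Borel subsets of Euclidean spaces. We require the pools and their scripts to be Borel in the index, and we require a Borel rule that assigns each type to a pool containing her. These requirements will be evident from the explicit formulas.

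\begin{defn}
A \emph{system} on $[\alpha,1-\alpha]$ is a family of pools $(\pi_i)$ covering this interval, with scripts of a common length and uniformly bounded actions, and a menu $X$ on the interval, such that
\[
o_i(\theta)=X(\theta)+\xi_i\qquad\text{for every member }\theta\text{ of }\pi_i.
\]
The vector $\xi_i$ is the \emph{offset} of pool $i$.
\end{defn}

The offsets of a system are bounded. If they were all equal, then by \eqref{eq:ic} each type would be willing to name a pool that contains her. The next lemma supplies an initial system.

\begin{lem}\label{lem:pairs}
Let $l,h:[0,1]\to[\alpha,1-\alpha]$ have continuous positive derivatives, with $l(0)=\alpha$, $l(1)<h(0)$, $h(1)=1-\alpha$, and $h-l>2b$. Take the pools with members $\{l(s),h(s)\}$ and any positive Borel weights, together with the singletons $\{\theta\}$ for $l(1)<\theta<h(0)$. These pools form a system on $[\alpha,1-\alpha]$.
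\end{lem}

Now let $0\le\alpha'<\alpha<\frac12-b$. A \emph{wrapping} of a pool $\pi$ on $[\alpha,1-\alpha]$ is a pool $(1-\beta)\pi+\beta\rho$, where $0<\beta<1$ and $\rho$ has the two members $l$ and $1-l$ for some $l\in[\alpha',\alpha)$. We write $\mu$ for the mean of $\pi$ and $m$ for the mean of $\rho$. Define
\[
I(\mu,m)=\frac{(m-\mu)^2}{2b\left(\frac12+b-m\right)},\qquad
J(\alpha,\mu)=\frac{\left(\left|\frac12+b-\mu\right|+b\ln\frac1{1-2\alpha}\right)^2}{\left(\frac12-\alpha\right)^2-b^2}.
\]
Note that $J$ is increasing in $\alpha$.

\begin{lem}\label{lem:wrap}
Take a system on $[\alpha,1-\alpha]$. Consider a family covering $[\alpha',1-\alpha']$, each of whose pools is a pool of the system or a wrapping of one. Suppose that, over the wrappings in the family,
\[
\sup m<\tfrac12+b\qquad\text{and}\qquad\delta^{-2}\sup I(\mu,m)+\sup J(\alpha,\mu)<1.
\]
Then the family forms a system on $[\alpha',1-\alpha']$. Moreover, there are constants $C_0,C_1>0$ such that, for every large enough $n$, the system can be chosen with some length $N>n$ so that each wrapping has surplus at least $C_0\beta W_n$ and offset within $C_1$ of $W_N\varphi(\mu)$.
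\end{lem}

The last lemma turns a system into an equilibrium.

\begin{lem}\label{lem:close}
Let $0<\alpha<\frac12-b$. Take a system $(\pi_i)$ on $[\alpha,1-\alpha]$ whose pools all have the same mean $\mu$, where $\mu<\frac12+b$ and $J(\alpha,\mu)<1$. Let $\rho_l$ be the pool with members $l$ and $1-l$ and mean $\mu$. For any distribution $Q$ over the indices and any $\beta\in(0,1)$, the prior
\[
F=(1-\beta)\int\pi_i\,dQ(i)+\frac\beta\alpha\int_0^\alpha\rho_l\,dl
\]
admits a fully revealing equilibrium for all large enough $T$.
\end{lem}

\subsection{Proof of Proposition \ref{prop:pos}}

\begin{proof}
For $b\le1/4$ the result follows from Proposition~\ref{prop:unif}, which is proved independently below. So let $1/4<b<3/10$. Then $(0.1+b)^2<\frac14-b^2$, because the difference is $2(0.3-b)(0.4+b)$. Hence we can fix $\alpha\in(0,0.01)$ with
\[
J^*:=J(\alpha,0.4-\alpha)<1.
\]
For all $\tilde\alpha\le\alpha$ and $\mu\in[0.4-\alpha,0.6+\alpha]$, we have $J(\tilde\alpha,\mu)\le J^*$.

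Apply Lemma~\ref{lem:pairs} with $l(s)=\alpha+s(0.4-2\alpha)$ and $h(s)=l(s)+0.6$. Weight each pair so that its mean is $0.4$. Both weights are then at least $\alpha/0.6$. The singletons are the types $\theta\in(0.4-\alpha,0.6+\alpha)$.

We move the means of the singletons to $0.4$ in $k$ steps. Choose an integer $k\ge10$ with $4/(\delta k)^2+J^*<1$. For $j=0,\dots,k$, put
\[
\alpha_j=\Big(1-\frac j{k+1}\Big)\alpha,\qquad\mu_j(\theta)=\theta+\frac jk(0.4-\theta).
\]
At step $j\ge1$ we keep the pairs unchanged. Each pool that has grown out of the singleton $\theta$ has mean $\mu_{j-1}(\theta)$. We replace it with one wrapping for each $l_j\in[\alpha_j,\alpha_{j-1})$, using $\beta=\frac12$ and $m=2\mu_j(\theta)-\mu_{j-1}(\theta)$. These wrappings have mean $\mu_j(\theta)$.

Since $|0.4-\theta|<0.21$, we have $m\in[0.35,0.65]$ and $|m-\mu_{j-1}(\theta)|\le0.42/k$. So $\frac12+b-m\ge0.1$ and
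\[
I(\mu_{j-1}(\theta),m)\le\frac{(0.42/k)^2}{0.05}<\frac4{k^2}.
\]
Lemma~\ref{lem:wrap} therefore applies at every step. After $k$ steps we have a system on $[\alpha_k,1-\alpha_k]$ whose pools all have mean $0.4$.

Apply Lemma~\ref{lem:close} with $\beta=\frac12$. Let $Q$ put half of its mass on the pairs, with $s$ uniform, and half on the other pools, with $\theta,l_1,\dots,l_k$ independent and uniform on their ranges. The interval $[0,1]$ is divided into finitely many pieces: the two ranges of the pairs, the range of the singletons, and the layers near each end. On each piece, the density of $F$ is a positive constant times the weight of the type within its pool. These weights are bounded away from zero, so $F$ has the required density.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unif}}

\begin{proof}
We use parameters $0<\epsilon<\alpha<\frac12-b$ and $0<x<\frac12-\alpha$, and we put $z=x^2/(2(\alpha-\epsilon))$. Suppose they satisfy
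\begin{equation}\label{eq:cond}
\tfrac12+x-\alpha>2b,\qquad z<\min\{b,\tfrac12-\alpha\},\qquad\delta^{-2}\bar I+\bar J<1,
\end{equation}
where
\[
\bar I=\frac{(x+z)^2}{2b(b-z)},\qquad\bar J=\frac{\left(b+x+b\ln\frac1{1-2\alpha}\right)^2}{\left(\frac12-\alpha\right)^2-b^2}.
\]
We first construct the equilibrium and then exhibit such parameters.

\emph{The pairs.} Let $\Delta=(\frac12-\alpha)^2-x^2$. For $s\in[0,1]$, put
\[
p(s)=\sqrt{x^2+(1-s)\Delta},\qquad v(s)=\sqrt{x^2+s\Delta},\qquad l=\tfrac12-p,\qquad h=\tfrac12+v.
\]
The gap $h-l=p+v$ is concave in $s$ and equals $\frac12+x-\alpha>2b$ at both ends. So Lemma~\ref{lem:pairs} applies. Give $l$ the weight $v/(p+v)$ and $h$ the weight $p/(p+v)$, so that each pair has mean $\frac12$. Mix the pairs according to the measure $\frac{\Delta(p+v)}{2pv}\,ds$. This puts mass $\frac\Delta{2p}\,ds=dl$ on the low members and $\frac\Delta{2v}\,ds=dh$ on the high members. The result is Lebesgue measure on $[\alpha,\frac12-x]\cup[\frac12+x,1-\alpha]$.

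\emph{The middle types.} Keep the pairs and the singleton $\{\frac12\}$. Replace each singleton $\{\frac12+t\}$, $0<|t|<x$, with one wrapping for each $l\in[\epsilon,\alpha)$, using
\[
m=\tfrac12-z\operatorname{sgn}(t),\qquad\beta=\frac{|t|}{|t|+z}.
\]
Every wrapping has mean $\frac12$. We have $I\le\bar I$ and $J\le\bar J$, so Lemma~\ref{lem:wrap} gives a system on $[\epsilon,1-\epsilon]$.

Mix the wrappings according to the measure $\frac{|t|+z}{z(\alpha-\epsilon)}\,dt\,dl$. The middle types get density one. The types $l$ and $1-l$ together get density
\[
\int_{-x}^x\frac{|t|}{z(\alpha-\epsilon)}\,dt=\frac{x^2}{z(\alpha-\epsilon)}=2,
\]
which is split equally between them by the symmetry $t\mapsto-t$. So, after normalization, we have a distribution $Q$ over pools whose average is uniform on $[\epsilon,1-\epsilon]$. Also $J(\epsilon,\frac12)\le\bar J<1$. Lemma~\ref{lem:close}, with $\epsilon$ in place of $\alpha$ and $\beta=2\epsilon$, gives a fully revealing equilibrium for the uniform prior.

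\emph{Parameters when $b\le1/4$.} Take $x=2\alpha$ and $\epsilon=\alpha/2$, so $z=4\alpha$. Then $\frac12+x-\alpha>\frac12\ge2b$. As $\alpha\to0$, we have $\bar I\to0$ and $\bar J\to b^2/(\frac14-b^2)\le\frac13$. So for any $\delta$, \eqref{eq:cond} holds when $\alpha$ is small.

\emph{Parameters when $1/4<b<0.27$ and $\delta\ge0.99$.} Take $\alpha=0.02$ and $x=0.06$, so $\frac12+x-\alpha=0.54>2b$. The inequalities in \eqref{eq:cond} are strict, so it is enough to check them in the limit $\epsilon\to0$, where $z=0.09$. We have $b\ln(1/0.96)<0.0111$. The ratio $\bar I$ decreases in $b$ and $\bar J$ increases in $b$. For $b\le0.26$,
\[
\delta^{-2}\bar I+\bar J\le\frac{0.0225}{0.9801\cdot0.08}+\frac{0.3311^2}{0.1628}<0.287+0.674<1.
\]
For $0.26\le b<0.27$,
\[
\delta^{-2}\bar I+\bar J\le\frac{0.0225}{0.9801\cdot0.0884}+\frac{0.3411^2}{0.1575}<0.260+0.739<1.\qedhere
\]
\end{proof}

\section{Proofs of the Auxiliary Results}\label{sec:aux}

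In all the equilibria below, an unused message is treated as some fixed message that is used. If the receiver takes an action that is not prescribed, his belief is frozen and play switches to babbling. So a deviation at date $j$ with belief $\pi$ gives him a continuation loss of at least $W_j\Var(\pi)$. A type who is not a member of the current pool faces finitely many effective choices, and she takes a best one.

We will use the following fact twice.

\begin{fact}\label{fact:mom}
Consider a block of at least two dates with total weight $D$. Given $\mu\in\mathbb R$ and $Y\in\mathbb R^2$, put $K_1=Y_1$ and $K_2=Y_2-2\mu Y_1$. If $K_1^2\le DK_2$, there are actions on the block with $\sum_jw_j\varphi(a_j)=D\varphi(\mu)+Y$. For every $m$, they satisfy
\[
\sum_jw_j(a_j-m)^2=K_2-2(m-\mu)K_1+D(m-\mu)^2.
\]
\end{fact}

To see this, fix numbers $f_j$ with $\sum_jw_jf_j=0$ and $\sum_jw_jf_j^2=1$. Take $a_j=\mu+K_1/D+f_j\sqrt{K_2-K_1^2/D}$. Then $\sum_jw_j(a_j-\mu)=K_1$ and $\sum_jw_j(a_j-\mu)^2=K_2$, which gives both claims.

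\subsection{Proof of Lemma \ref{lem:ops}}

\begin{proof}
(a) At dates $N,\dots,n+1$, all types send the same message and the receiver plays $a_j$. Then the given script starts. Let $\Sigma$ be its surplus. If the receiver complies from date $j>n$ on, his loss is
\[
W_j\Var(\pi)+\sum_{i=n+1}^jw_i(a_i-\mu)^2-\Sigma\le W_j\Var(\pi).
\]
So he complies. The sender has no new choices.

(b) The first message names one of the two pools and also encodes the first message of its script. After naming a pool, any type does best by copying one of its members. So every type does best by copying some member of the mixture, and by hypothesis each member is willing to name her own pool. The receiver's belief is then given by Bayes' rule. The claim about surplus holds because variance is concave in the distribution.

(c) Let $\mu$ and $V>0$ be the mean and variance of $\pi$. Since $h-l\ge2b$, part (b) lets the two singletons fork at any date. At date $k+2$ all types send the same message, and the receiver randomizes between two actions. If he plays $\mu+\sqrt{\delta V}$, the types separate at date $k+1$. If he plays $\mu$, he plays $\mu$ again at date $k+1$ and the types separate at date $k$. Since $\delta w_{k+2}=w_{k+1}$, both choices give him the loss $(w_{k+2}+w_{k+1})V$, which is less than $W_{k+2}V$. So he is willing to randomize with any probabilities. Choose them so that the expected total weight of the dates from separation on is $\omega$.

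A type's ranking of the actions $l$ and $h$ does not depend on the separation date. So every type does best by copying one member throughout.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pairs}}

The function $M$ below adapts the classical formula that recovers a measure from its barycenter function, as in \citet{ay}.

\begin{proof}
Let $q(s)=\frac12(l(s)+h(s))-b$. Then $l<q<h$ and
\[
\varphi(h)-\varphi(l)=(h-l)\,\psi(q).
\]
The function $q$ is continuous and increasing, with $q(0)<h(0)$ and $q(1)>l(1)$. So there is an $s^*$ with $q^*:=q(s^*)\in(l(1),h(0))$. Define
\[
M(s)=\exp\int_{s^*}^s\frac{q'}{h-q}\quad\text{for }s\ge s^*,\qquad
M(s)=\exp\int_s^{s^*}\frac{q'}{q-l}\quad\text{for }s\le s^*.
\]
This function is bounded and at least one. Define $X$ on $[\alpha,1-\alpha]$ by
\begin{align*}
X(l(s))&=\psi(q^*)-M(s)\psi(q(s))&&\text{for }s\le s^*,\\
X(\theta)&=0&&\text{for }l(s^*)\le\theta\le q^*,\\
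X(\theta)&=\psi(q^*)&&\text{for }q^*<\theta\le h(s^*),\\
X(h(s))&=M(s)\psi(q(s))&&\text{for }s\ge s^*.
\end{align*}
Then $X$ is continuous except for the jump $\psi(q^*)$ at $q^*$. We have $(M\psi(q))'=M'\psi(q)+(0,2Mq')$. For $s>s^*$, $Mq'=M'(h-q)$, so this derivative is $M'\psi(h)$ with $M'>0$. For $s<s^*$, $Mq'=M'(l-q)$, so it is $M'\psi(l)$ with $M'<0$. Hence $X$ is a menu.

If $s\ge s^*$ then $X(l(s))=0$, and if $s\le s^*$ then $X(h(s))=\psi(q^*)$. So for every $s$,
\[
X(h(s))-X(l(s))=M(s)\psi(q(s))=\omega(s)\big(\varphi(h(s))-\varphi(l(s))\big),
\]
where $\omega=M/(h-l)$ is bounded and at least one. By Lemma~\ref{lem:ops}(c), each pair has a script in which $o-X$ takes the same value at both members. These scripts have bounded lengths, and waiting brings them to a common length. For a singleton there is nothing to check.
\end{proof}

\subsection{Proof of Lemma \ref{lem:wrap}}

\begin{proof}
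Let the given system have length $n_0$ and menu $X$. Let $\bar I$ and $\bar J$ be the two suprema. Choose $\eta>0$ with $\bar I<\delta^2\eta$ and $\eta<1-\bar J$. Given $n\ge n_0$, let $N$ be the smallest date with $N\ge n+2$ and $W_n/W_N\le\eta$. Write
\[
W=W_n,\qquad D=W_N-W_n,\qquad r=W_n/W_N.
\]
Then $\min\{W_n/W_{n+2},\,\eta W_{N-1}/W_N\}\le r\le\eta$, so $\liminf_{n\to\infty}r\ge\delta^2\eta>\bar I$. Below, $O(1)$ denotes a quantity bounded uniformly in $n$ and across the family. Put $d=1-2\alpha>2b$ and $G=d^2/4-b^2>0$.

\emph{Step 1: Extending the menu.} Define $A$ and $B$ by
\[
A\psi(\alpha)+B\psi(1-\alpha)=W\big(\varphi(1-\alpha)-\varphi(\alpha)\big)-\big(X(1-\alpha)-X(\alpha)\big).
\]
Solving gives $A=W(\frac d2+b)+O(1)$ and $B=W(\frac d2-b)+O(1)$. Both are positive for large $n$. Let $P=X(\alpha)-A\psi(\alpha)-W\varphi(\alpha)$. For $\theta\in[\alpha',\alpha)\cup(1-\alpha,1-\alpha']$, put
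\[
X(\theta)=P+W\varphi(\theta)-W\lambda(\theta)\psi(\tfrac12),\qquad\lambda(\theta)=b\ln\frac{|1-2\theta|}{1-2\alpha}.
\]
On these two intervals, direct differentiation gives
\[
X'(\theta)=W\Big(1+\frac{2b}{1-2\theta}\Big)\psi(\theta).
\]
The coefficient is positive because $|1-2\theta|>2b$. The jump at $\alpha$ is $A\psi(\alpha)$ and the jump at $1-\alpha$ is $B\psi(1-\alpha)$. So the extended $X$ is a menu.

\emph{Step 2: The proposed scripts.} Lengthen every old script to $N$ by waiting. An old pool $\pi$ with mean $\mu$ now has offset $\xi=W_N\varphi(\mu)+O(1)$.

Consider a wrapping $(1-\beta)\pi+\beta\rho$, where $\rho$ has members $l$ and $1-l$. Write $\lambda=\lambda(l)=\lambda(1-l)$, and note that $0\le\lambda\le b\ln\frac1{1-2\alpha}$. Let the members of $\rho$ separate at date $n$. This is a script with outcomes $W\varphi(\theta)$ and surplus $W\Var(\rho)$. We will delay it with actions at dates $N,\dots,n+1$ that satisfy
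\begin{equation}\label{eq:target}
\sum_{j=n+1}^Nw_j\varphi(a_j)=\xi+P-W\lambda\psi(\tfrac12).
\end{equation}
Both members of $\rho$ will then have the outcome $X(\theta)+\xi$, just as the members of $\pi$ do.

\emph{Step 3: Such actions exist.} The right side of \eqref{eq:target} is $D\varphi(\mu)+Y$, where
\[
Y=W\Big[\varphi(\mu)-\varphi(\alpha)-(\tfrac d2+b)\psi(\alpha)-\lambda\psi(\tfrac12)\Big]+O(1).
\]
Put $\kappa=\frac12+b-\mu$, so that $\mu-\alpha=\frac d2+b-\kappa$. In the notation of Fact~\ref{fact:mom}, $K_1=Wk_1+O(1)$ and $K_2=Wk_2+O(1)$, with
\begin{align*}
k_1&=-(\kappa+\lambda),\\
k_2&=-(\mu-\alpha)^2+(d+2b)(\mu-\alpha-b)-2\lambda\kappa=G-\kappa^2-2\lambda\kappa.
\end{align*}
So $k_1^2+k_2=G+\lambda^2$ and $k_1^2\le\bar JG$. It follows that
\[
(1-r)k_2-rk_1^2=(1-r)(G+\lambda^2)-k_1^2\ge(1-\eta-\bar J)G>0.
\]
Since $D/W=(1-r)/r$, this gives $K_1^2\le DK_2$ for all large $n$, uniformly across the family. Fact~\ref{fact:mom} supplies the actions.

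\emph{Step 4: The receiver complies.} Put $e=m-\mu$ and $\gamma=\frac12+b-m=\kappa-e$. By hypothesis, $\gamma$ is bounded below by a positive constant. By Fact~\ref{fact:mom},
\begin{align*}
\frac1W\sum_{j=n+1}^Nw_j(a_j-m)^2&=k_2-2ek_1+\Big(\frac1r-1\Big)e^2+\frac{O(1)}W\\
&=G-\gamma^2-2\lambda\gamma+\frac{e^2}r+\frac{O(1)}W.
\end{align*}
On the other hand,
\[
\Var(\rho)=(\tfrac12-l)^2-(b-\gamma)^2\ge G+2b\gamma-\gamma^2.
\]
Since $e^2\le2b\gamma\bar I$, we obtain
\[
W\Var(\rho)-\sum_{j=n+1}^Nw_j(a_j-m)^2\ge2b\gamma\Big(1-\frac{\bar I}r\Big)W+O(1).
\]
For large $n$ this is at least $C_0W$, where $C_0>0$ does not depend on $n$ or on the wrapping. By Lemma~\ref{lem:ops}(a), the delay gives a script of length $N$ for $\rho$, and the left side is its surplus.

\emph{Step 5: Joining the two pools.} Every member of $\pi$ or $\rho$ has the outcome $X(\theta)+\xi$. By \eqref{eq:ic}, Lemma~\ref{lem:ops}(b) applies. The wrapping has a script of length $N$ with offset $\xi=W_N\varphi(\mu)+O(1)$ and surplus at least $C_0\beta W$. For fixed $n$ the actions are uniformly bounded, since $(a_j-\mu)^2\le K_2$.
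\end{proof}

\subsection{Proof of Lemma \ref{lem:close}}

\begin{proof}
Consider the wrappings $\pi_{i,l}=(1-\beta)\pi_i+\beta\rho_l$ for all $i$ and all $l\in[0,\alpha)$. They cover $[0,1]$, and they all have mean $\mu$. Since $I(\mu,\mu)=0$, Lemma~\ref{lem:wrap} applies with $\alpha'=0$. For every large $n$ we get a system on $[0,1]$, with some menu $X$ and length $N$, whose surpluses are at least $C_0\beta W_n$. Its offsets are $W_N\varphi(\mu)+E_{i,l}$ with $\|E_{i,l}\|\le C_1$.

We equalize the offsets using the dates $N+2$ and $N+1$, whose total weight is $D\ge2$. Apply Fact~\ref{fact:mom} with $Y=(0,\Lambda)-E_{i,l}$, where $\Lambda=C_1^2+3C_1$. Then
\[
K_1^2\le C_1^2\le K_2\le C_1^2+6C_1.
\]
So the required actions exist, and their cost $\sum_jw_j(a_j-\mu)^2=K_2$ is bounded independently of $n$. Fix $n$ so large that $C_0\beta W_n\ge C_1^2+6C_1$. By Lemma~\ref{lem:ops}(a), every pool has a script of length $N+2$ with offset $W_{N+2}\varphi(\mu)+(0,\Lambda)$. For any $T\ge N+3$, waiting gives scripts of length $T$ with the common offset $\xi=W_T\varphi(\mu)+(0,\Lambda)$. These scripts make no use of the message at date $T$.

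We use that message to name the pool, encoding the index $(i,l)$ in $[0,1]$. Consider the joint distribution under which $i\sim Q$, $l$ is independent and uniform on $[0,\alpha)$, and $\theta\sim\pi_{i,l}$. Its marginal on $\theta$ is $F$. Type $\theta$ draws her first message from the conditional distribution of $(i,l)$ given $\theta$. For $F$-almost every type, this names a pool containing her with probability one. Each remaining type names the pool assigned to her by the Borel rule. After the message $(i,l)$, the receiver holds the belief $\pi_{i,l}$, which agrees with Bayes' rule, and the script of that pool is played.

It remains to check the first message. By naming $(i,l)$, type $\theta$ obtains the maximum of $u_\theta(X(\theta')+\xi)$ over the members $\theta'$ of $\pi_{i,l}$. By \eqref{eq:ic}, this is at most $u_\theta(X(\theta)+\xi)$, with equality when she is a member. So her first message is optimal. Every script is fully revealing, and hence so is the equilibrium.
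\end{proof}

\end{document}
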